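\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\Ga}{\Gamma}
\def\RR{\mathbb{R}}
\renewcommand\SS{\mathbb{S}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\pd}{\partial}
\DeclareMathOperator\Real{Re}
\DeclareMathOperator\Imag{Im}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\begin{document}

\title[Coulomb eigenfunctions with prescribed nodal set]{Coulomb eigenfunctions whose whole\\ nodal set is a prescribed link}
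\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every link $L$ in $\RR^3$ is isotopic to the whole nodal set of a complex-valued eigenfunction of the Coulomb Hamiltonian. This can be done at every level $n\geq C\sqrt c\,\log^2(c+1)$, where $c$ counts the crossings and components of $L$, and the exponent $1/2$ is optimal. Enciso, Hartley and Peralta-Salas had realized $L$ as a part of the nodal set, with no control on the other components or on~$n$.
\end{abstract}

\maketitle

\section{Introduction}

A complex wavefunction in three dimensions typically vanishes along curves, around which its phase winds. These curves are the dislocations of Nye and Berry~\cite{NB}. Berry~\cite{Be} found bound states of the hydrogen atom with a trefoil knot or a Hopf link among their dislocations, and asked which other links can occur. Enciso, Hartley and Peralta-Salas showed that all of them do, first for the harmonic oscillator~\cite{EHP1} and then for the Coulomb potential~\cite{EHP2}.

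The theorem of~\cite{EHP2} states that any link is, up to a diffeomorphism, a union of components of the nodal set of some eigenfunction at each sufficiently high level. It leaves two things undetermined. The first is the rest of the nodal set, which for a random high-level eigenfunction is expected to be a complicated tangle (see the simulations of related systems in~\cite{TD}). The second is how high the level must be. Every link is the whole zero set of a polynomial, as in the construction of Bode and Dennis~\cite{BD}, but there no equation is imposed. Kauffman and Lomonaco~\cite{KL} ask when a function that vanishes exactly on a knot can be a wavefunction. In this paper we remove all the additional components and determine the necessary level, in the worst case, up to a power of the logarithm.

We consider the solutions $\psi\in H^1(\RR^3)$ of
\[
\bigg(\Delta+\frac2r+\la_n\bigg)\psi=0\,,\qquad \la_n:=-\frac1{n^2}\,,
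\]
where $X=(x,y,z)\in\RR^3$ and $r:=|X|$. A zero of $\psi$ is {\em nondegenerate}\/ if it is not the origin and $\nabla\Real\psi$, $\nabla\Imag\psi$ are linearly independent there. Links are smooth, compact and nonempty, and $c(L)$ denotes the crossing number of $L$ plus its number of components.

\begin{theorem}\label{T.main}
There is an absolute constant $C$ with the following property. For any link $L\subset\RR^3$ and any integer
\[
n\geq C\sqrt{c(L)}\,\log^2\big(c(L)+1\big)\,,
\]
there are a complex-valued eigenfunction $\psi$ of energy $\la_n$, all of whose zeros are nondegenerate, and a diffeomorphism $\Phi$ of $\RR^3$ isotopic to the identity, such that
\[
\psi^{-1}(0)=\Phi(L)\,.
\]
The same conclusion holds for all the eigenfunctions of energy $\la_n$ close enough to~$\psi$.
\end{theorem}

The bound on $n$ is sharp up to logarithms, even if one only asks for a component of the nodal set, as in~\cite{EHP2}:

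\begin{theorem}\label{T.lower}
There is an absolute constant $C$ such that, for all large $c$, some knot with crossing number $c$ is not isotopic to any nondegenerate component of the nodal set of any eigenfunction with $n\leq C^{-1}\sqrt{c/\log c}$.
\end{theorem}

We do not know the correct power of the logarithm. Notice that Theorem~\ref{T.main} has no analog for the harmonic oscillator. Its eigenfunctions are even or odd, so their nodal sets are invariant under $X\mapsto-X$, and a chiral knot is never the whole nodal set.

Let us describe the idea of the proof. We take $\psi=e^{-r}(yG+\al H)$, with $G$ even in $y$ and $\al$ small. The nodal set is then obtained by splicing the curve $\{G=0\}$ into the plane curve $\{y=\Imag(H\overline G)=0\}$, so most of the analysis is two-dimensional. Near the origin eigenfunctions look like harmonic polynomials, and there we draw the link explicitly on a chessboard of side comparable to~$n$. Our construction also produces $n-1$ large circles far from the origin. We dispose of them by joining each one to the link through exactly one band. This requires a careful choice of radial profiles, because the values of an eigenfunction on a ray determine its values on the opposite ray.

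No Runge-type theorem is used, in contrast with~\cite{EHP1,EHP2}. Perturbing an eigenfunction with a degenerate nodal set is the method of Berry~\cite{Be} and, for real spherical harmonics with few nodal domains, of Stern and Lewy~\cite{Le}. Rescaled harmonic polynomials were inserted in spherical harmonics by Eremenko, Jakobson and Nadirashvili~\cite{EJN}. On the topological side we use the triple crossings of Adams~\cite{Ad}, and a divide-and-conquer scheme in the spirit of Leiserson~\cite{Lei} and of the work of Diao, Ernst, Por and Ziegler on ropelength~\cite{DEPZ}.

The paper is organized as follows. The radial profiles are constructed in Section~\ref{S.radial}, and the splicing is described in Section~\ref{S.odd}. In Section~\ref{S.diagrams} we put the link on a chessboard, and in Section~\ref{S.core} we realize it with harmonic polynomials. Theorems~\ref{T.main} and~\ref{T.lower} are proved in Sections~\ref{S.main} and~\ref{S.lower}.

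\section{Radial profiles of Coulomb eigenfunctions}\label{S.radial}

In this section we compare the values of an eigenfunction on opposite rays. Set $N:=n-1$, $\si:=1/r$ and $\om:=X/r$. After the dilation $X\mapsto nX$, the eigenfunctions of energy $\la_n$ are the functions
\begin{equation}\label{E.eig}
\psi=e^{-r}r^N\sum_{k=0}^NR_k(\si)\,Y_{N-k}(\om)\,,
\end{equation}
where $Y_l$ is any homogeneous harmonic polynomial of degree $l$ and
\[
R_k(\si):=\si^k\,{}_1F_1(-k;2N-2k+2;2/\si)
\]
is the usual Laguerre factor, normalized to be a monic polynomial of degree $k$ in~$\si$. Thus $R_0=1$ and
\begin{gather*}
R_1=\si-\frac1N\,,\qquad R_2=\si^2-\frac{2\si}{N-1}+\frac2{(N-1)(2N-1)}\,,\\
R_3=\si^3-\frac{3\si^2}{N-2}+\frac{6\si}{(N-2)(2N-3)}-\frac2{(N-1)(N-2)(2N-3)}\,.
\end{gather*}
Let $\ga\mapsto\ga^*$ be the linear involution defined by $R_k^*:=(-1)^kR_k$. If the sum in~\eqref{E.eig} equals $\ga(\si)$ in a direction $\om$, then it equals $(-1)^N\ga^*(\si)$ in the direction~$-\om$.

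\begin{lemma}\label{L.profiles}
For $N\geq3$ there are a number $\tau\in(\frac1N,\frac2N)$, a monic quadratic polynomial $\ga_2$, and a cubic polynomial $\ga_3$ with leading coefficient $-1$ and $\ga_3'<0$, such that for $k=2,3$
\[
\ga_k>0\ \text{ on }[0,\tfrac1N]\,,\qquad \ga_k(\tau)<0\,,\qquad \ga_k^*>0\ \text{ on }[0,\infty)\,.
\]
\end{lemma}

\begin{proof}
The formulas above give $\si^*=\frac2N-\si$ and
\begin{align*}
(\si^2)^*&=\si^2-\frac{4\si}{N-1}+\frac4{N(N-1)}\,,\\
(\si^3)^*&=-\si^3+\frac{6\si^2}{N-2}-\frac{12\si}{(N-1)(N-2)}+\frac8{N(N-1)(N-2)}\,.
\end{align*}
At $\si=2/N$ the last polynomial equals $-16/[N^3(N-1)(N-2)]$. Take $\ga_3:=(\si^3+B\si+\ep)^*$. For large $B$ it has negative derivative and is positive on $[0,\frac1N]$. For small $\ep>0$ it is negative at $2/N$, and hence at some $\tau\in(\frac1{N-1},\frac2N)$. Since
\[
\big((\si-\tau)^2\big)^*=\Big(\si+\tau-\frac2{N-1}\Big)^2+\frac4{N(N-1)}\Big(\tau-\frac1{N-1}\Big)\,,
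\]
we can take $\ga_2:=(\si-\tau)^2-\ep'$ with $\ep'>0$ small.
\end{proof}

\section{The nodal set of an almost odd function}\label{S.odd}

Let $\Pi:=\{y=0\}$, which we regard as the plane of our diagrams, so that $y$ is the height. The direction of increasing $z$ will be called north. To complex functions $G$ and $H$, with $G$ even in $y$, we associate
\[
\vp:=\Imag(H\overline G)|_\Pi\,,\qquad \Ga:=\vp^{-1}(0)\subset\Pi\,,\qquad \cC:=G^{-1}(0)\subset\RR^3\,.
\]
The pair $(G,H)$ is {\em regular}\/ if $\vp(0)\neq0$ and zero is a regular value of both $G$ and~$\vp$. In this case the curve $\cC$ meets $\Pi$ orthogonally, at points of $\Ga$ that we call {\em feet}.

We orient the zero set of a complex function $F$ by $\nabla\Real F\times\nabla\Imag F$. This orientation does not change if $F$ is multiplied by a nonvanishing function, or if its real and imaginary parts are multiplied by positive ones. We orient $\cC$ using $G$, and $\Ga$ using $y+i\vp$. The {\em splice}\/ of $\Ga$ and $\cC$ is obtained from $\Ga\cup\cC$ by replacing the cross at each foot with two disjoint arcs that respect the orientations, within a small surface containing the cross.

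\begin{lemma}\label{L.splice}
Let $G$ and $H$ be polynomials in $(X,r)$, of degrees $N-1$ and $N$, that form a regular pair. Assume that the limits of $r^{1-N}G$ and $r^{1-2N}\vp$ as $r\to\infty$ do not vanish in any direction. Then for small $\al>0$ the zeros of $\Psi:=yG+\al H$ are nondegenerate and form a link isotopic to the splice of $\Ga$ and $\cC$. Moreover, the limit of $r^{-N}\Psi$ does not vanish in any direction.
\end{lemma}

\begin{proof}
Add to $\RR^3$ the sphere at infinity, near which we divide the functions by the corresponding powers of~$r$. At any point of this compact space outside $\Ga\cup\cC$, either $yG\neq0$ or $\Imag(H\overline G)\neq0$. As $\Imag(\Psi\overline G)=\al\Imag(H\overline G)$, the point has a neighborhood without zeros of $\Psi$ for all small $\al>0$.

Near $\cC\setminus\Pi$ and near $\Ga\setminus\cC$ we write, respectively,
\[
\frac\Psi y=G+\al\frac Hy\,,\qquad \frac\Psi G=\Big(y+\al\Real\frac HG\Big)+i\al\Imag\frac HG\,.
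\]
By the implicit function theorem, away from the feet the zero set is nondegenerate and $C^1$-close to $\Ga\cup\cC$, with the same orientation. At a foot we have $H\neq0$, since otherwise $d\vp=0$. Writing $G/H=u+iv$, the functions $(u,v,y)$ are local coordinates in which $\Ga\cup\cC=\{v=0,\ uy=0\}$ and $\Psi^{-1}(0)=\{v=0,\ uy=-\al\}$. These zeros are nondegenerate and give the splice.
\end{proof}

\section{Link diagrams on a chessboard}\label{S.diagrams}

In this section we prepare the link. A diagram is {\em rectilinear}\/ if it consists of horizontal and vertical segments. Let $m(L)$ be the least $m$ such that $L$ has a rectilinear diagram contained in $m$ horizontal and $m$ vertical lines.

\begin{proposition}\label{P.grid}
For any link, $m(L)\leq C\sqrt{c(L)}\,\log^2(c(L)+1)$, where $C$ is an absolute constant.
\end{proposition}

\begin{proof}
A {\em piece}\/ is a connected graph in the sphere with two kinds of vertices: crossings, as in a link diagram, and {\em holes}, which are small disks. Its {\em ends}\/ are the points where an edge meets a hole. Filling the holes with tangles turns a piece into a link diagram. A {\em layout}\/ of the piece is a rectilinear tangle in a rectangle, joined by disjoint arcs to copies of the holes lying outside the rectangle, which for every filling gives the same link type as the piece. We count the lines used inside the rectangle.

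We begin with a basic construction. Consider a piece with $e$ edges, in which we allow up to two further vertices that are rectangles containing rectilinear tangles. The boundary of a neighborhood of a spanning tree meets each edge at most twice, and can be pushed so as to touch every vertex. Straighten it into a horizontal line. The vertices now lie in a row, and each edge consists of at most three half circles. Turning a vertex upright wraps its edges less than once around it, so each edge can be drawn with $O(1)$ segments. Finally, lift the holes off the plane and drag them northward out of the picture, with their edges passing over everything else. This gives a layout in which the rectangles are side by side and share their horizontal lines, and only $O(e)$ more lines are used. In the same way we can make them share their vertical lines instead.

We now claim that there is a constant $C_1$ such that the following holds for all $j\geq1$. If a piece has $k$ ends and $p$ crossings, $1\leq p\leq(4/3)^j$, and if $p=AB$ for positive reals with $\frac14\leq A/B\leq4$, then it has a layout with at most
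\begin{equation}\label{E.layout}
C_1^2Aj^2+C_1kj\ \text{ vertical lines}\quad\text{and}\quad C_1^2Bj^2+C_1kj\ \text{ horizontal lines.}
\end{equation}
If $p\leq k+C_0$, with $C_0$ a large absolute constant, the basic construction suffices. This covers $j=1$, and we proceed by induction on $j$, assuming $p>k+C_0$.

Miller's theorem~\cite{Mil} states that a plane triangulation with $v$ weighted vertices has a simple cycle with $O(\sqrt v)$ vertices that leaves at most $2/3$ of the weight strictly on each side. Subdivide the edges of the piece, triangulate, and give weight only to the crossings; here $v=O(p)$. Pushing the cycle off the crossings and edges, we get a Jordan curve that cuts the edges $O(\sqrt p)$ times, goes through each hole at most once, and has $p_1,p_2\in[p/4,3p/4]$ crossings on its two sides. Remove from the two sides the holes that the curve meets, and call the resulting disks $D_1,D_2$. Collapsing the complement of $D_i$ to a new hole gives a piece with $p_i$ crossings and $k_i$ ends, where $k_1+k_2\leq k+O(\sqrt p)$.

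Suppose that $A\geq B$, the other case being symmetric. The induction hypothesis applies to the new pieces with $j-1$ and the factorizations $p_i=(Ap_i/p)\,B$. By the definition of a layout, we may replace the contents of $D_1$, and then of $D_2$, by the corresponding layouts without changing the link obtained from any filling. We are left with two rectangles and the original holes, joined by $O(k+\sqrt p)$ edges. The basic construction then gives a layout with at most
\[
C_1^2A(j-1)^2+C_1\big(k+O(\sqrt p)\big)(j-1)+O(k+\sqrt p)
\]
vertical lines, and the same bound with $B$ in place of $A$ holds for the horizontal ones. As $\sqrt p\leq2\min(A,B)$, this yields~\eqref{E.layout} if $C_1$ is large.

The proposition follows by applying the claim, with $k=0$ and $A=B$, to a connected diagram of $L$ with at least one and at most $O(c(L))$ crossings.
\end{proof}

A {\em triple crossing}\/ consists of three straight strands that pass over a point at different heights~\cite{Ad}. A {\em marked graph}\/ is a plane graph with some marked trivalent vertices. Its link is the boundary of a thin neighborhood of the graph, except that at each marked vertex the three bands end in alternate sectors of a triple crossing. The order of the heights is part of the marking. Its {\em handedness}\/ records whether the top, middle and bottom strands follow each other clockwise or counterclockwise. Two markings of the same handedness differ by a rotation that permutes the three bands.

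Consider an $(M+1)\times(M+1)$ chessboard, with either coloring. We call its $M$ interior vertical lines {\em walls}, and its $M^2$ interior corners {\em nodes}. Let $\cZ$ be the graph whose vertices are the black squares and whose edges are the nodes. It is a portion of a square lattice, rotated by $45^\circ$. A {\em site}\/ is a pair of consecutive nodes on a wall in the open right half of the board. To {\em install}\/ a site is to replace these two edges by a marked vertex joined to the three black squares that they touch.

\begin{lemma}\label{L.board}
Suppose that two markings of opposite handedness are allowed at each site. If $M\geq C\,m(L)$, with $C$ an absolute constant, one can install some disjoint sites and delete some other edges of $\cZ$ so that the link of the resulting marked graph is isotopic to $L$.
\end{lemma}

\begin{proof}
We use a variant of the folding operation of~\cite{Ad}. Orient a rectilinear diagram $D$ of $L$, and draw a copy of each Seifert circle slightly to its left. At each crossing, the copy of the right Seifert arc can be made to go through the crossing point, and the copy of the left one misses~$D$. Place all the copies at the same height, above $D$. We obtain a diagram with only triple crossings. It is the link of a marked graph, whose bands are the strips between the edges of $D$ and their copies. This graph is obtained from $D$ by splitting each crossing into two adjacent trivalent vertices: a marked one on the right Seifert arc and an unmarked one on the left arc.

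Now cut one band along each Seifert circle, away from the crossings. This forms the band sum of $L$ with each copy. The copies bound disjoint disks lying above them, which miss $L$ and the bands, so the resulting link is isotopic to $L$.

It remains to draw this graph in $\cZ$. Magnify the $m(L)\times m(L)$ grid containing $D$ by a constant factor and place it along the edges of $\cZ$ in the right half of the board. Near each crossing install a site with the required handedness, and reproduce the two trivalent vertices by disjoint lattice paths, winding around the site if a rotation is needed. There are finitely many local patterns, so an absolute magnification factor suffices. Each cut is the deletion of an edge. Finally, attach the unused vertices of $\cZ$ by pendant trees, which does not change the link, and delete all the other edges.
\end{proof}

\section{A realization theorem for harmonic polynomials}\label{S.core}

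In this section we construct the model of our eigenfunction near the origin. For a polynomial $p(x,z)$, let $p_d$ be its homogeneous part of degree $d$, and set
\[
\cS p:=\sum_{k\geq0}\frac{(-1)^ky^{2k}}{(2k+1)!}(\pd_x^2+\pd_z^2)^kp\,.
\]
Then $y\,\cS p$ is harmonic, and $\pd_y(y\,\cS p)$ is a harmonic extension of $p$ from $\Pi$ to~$\RR^3$. We denote by $\cS_t$ the same operator with $t^2\pd_z^2$ in place of $\pd_z^2$. We shall need a classical property of
\[
\cS_0=\frac{\sin(y\pd_x)}{y\pd_x}=\prod_{k\geq1}\Big(1-\frac y{k\pi}\pd_x\Big)\Big(1+\frac y{k\pi}\pd_x\Big)\,,
\]
which is a case of the Hermite--Poulain theorem.

\begin{lemma}\label{L.HP}
Let $E(x)$ be a nonconstant polynomial with no zeros in the open upper half-plane, and let $y\neq0$ be real. If all the zeros of $E$ are real, those of $\cS_0E$ are real and simple. Otherwise, $\cS_0E$ has no real zeros.
\end{lemma}

\begin{proof}
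Let $h\neq0$ be real. As $\Imag(E'/E)<0$ in the upper half-plane, $E+hE'$ has no zeros there. The imaginary part of the sum of the zeros does not change, so each of the two cases is preserved by $1+h\pd_x$, and by any tail of the infinite product. On the real axis, away from its poles, $E'/E$ has negative derivative in the first case and negative imaginary part in the second. Hence any new real zero of $E+hE'$ is simple in the first case, and there are none in the second. The multiplicity of each old zero drops by one. It suffices to apply the first $\deg E$ factors last.
\end{proof}

\begin{theorem}\label{T.core}
Let $N\geq C\,m(L)$, with $C$ a large absolute constant. There are real polynomials $f,b$ of degree $N-1$ and $g,a$ of degree $N-2$ in $(x,z)$ such that:
\begin{enumerate}
\item[(i)] $f_{N-1}=b_{N-1}$ and $f_{N-2}=b_{N-2}=0$. The form $f_{N-1}$ vanishes on $N-1$ distinct lines, spanned by unit vectors $\om_1,\dots,\om_{N-1}\in\Pi$ which can be taken as close to $(0,0,1)$ as we wish.
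\item[(ii)] On $\SS^2$, the function $\cS f_{N-1}$ vanishes transversally along $N-1$ disjoint circles, the $j$th of which meets $\Pi$ exactly at $\pm\om_j$. The function $\cS g_{N-2}$ has no zeros on them.
\item[(iii)] $(a_{N-2}\,g_{N-2})(\om_j)<0$ for $j\geq2$, while $a_{N-2}(\om_1)=0$ and $(a_{N-3}\,g_{N-2})(\om_1)>0$.
\item[(iv)] The pair $(\cS(f+ig),\,a+ib)$ is regular. Its curve $\cC$ is compact, and its curve $\Ga=\{bf-ag=0\}$ has exactly two ends, both in the direction $\om_1$. If they are cut off far away and joined by a segment, the splice is isotopic to $L$.
\end{enumerate}
\end{theorem}

\begin{proof}
We work with $\cS_0$ instead of $\cS$ until the last step.

\subsubsection*{Step 1: The polynomials}
Let $\rho:=\sqrt{1+z^2}$ and define coordinates on $\Pi$ by
\[
(\xi,\cos\theta,\sin\theta):=(x,z,1)/\rho\,,\qquad s:=\sin\theta\,.
\]
The plane becomes the strip $0<\theta<\pi$, whose boundary $\{s=0\}$ consists of points at infinity. A polynomial in $(\xi,\cos\theta,\sin\theta)$ of degree at most $d$ and with the parity of $d$ becomes, upon multiplication by $\rho^d$, a polynomial in $(x,z)$ of degree at most $d$.

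Fix $M\in[N/4,N/3]$ with $M\equiv N-1\pmod2$. Let $T(\xi)$ be the Chebyshev polynomial of degree $M$, with zeros $\xi_j$ and critical values $\pm1$, and let
\[
\ka_0(\theta):=\Lambda\prod_{k=1}^M(\cos\theta-k\sin\theta)\,.
\]
The function $s^2\ka_0=\Lambda\rho^{-M-2}\prod(z-k)$ has exactly one critical point in each of the $M+1$ intervals into which $1,\dots,M$ divide the $z$ axis, because the numerator of its derivative has degree $M+1$. Fix $\Lambda>1$ so that its critical values exceed $1$ in absolute value. The walls $\{\xi=\xi_j\}$ and the lines $\{z=k\}$ form a chessboard, whose black squares will be those where $T\ka_0<0$. Apply Lemma~\ref{L.board} to it. The allowed markings, which depend only on the board, are described in Step~4.

For a site with nodes at $z=k,k+1$, let $[\theta',\theta'']$ correspond to $k-\frac13\leq z\leq k+\frac43$. For $\xi_j>0$, set
\[
\nu_j(\theta):=\prod\Big[\cos\frac{\theta''-\theta'}2-\cos\Big(\theta-\frac{\theta'+\theta''}2\Big)\Big]\,,
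\]
the product being over the installed sites on that wall. This trigonometric polynomial has degree at most $M$ and simple zeros, and on $[0,2\pi]$ it is negative exactly on the intervals $(\theta',\theta'')$. To the wall $-\xi_j$ we assign the function $\nu_j(\theta+\pi)$, and to the wall $\xi=0$, if there is one, the constant~$1$. Then
\[
g^\circ:=T(\xi)\sum_j\frac{\nu_j(\theta)}{\xi-\xi_j}
\]
has degree less than $2M$ and the parity of $M-1$, and it equals $T'(\xi_j)\nu_j$ on the $j$th wall.

Take an even real polynomial $P_0$ of degree $N-1-M$ with simple real zeros and $P_0(0)=1$. Write $P:=P_0(\eta\xi)$ and $Q:=P_0'(\eta\xi)$, and define
\begin{align*}
f&:=\rho^{N-1}\,TP\,, & b&:=\rho^{N-1}(TP+s^2\ka_0)\,,\\
g&:=\rho^{N-2}(TQ+\ep g^\circ)\,, & a&:=-\rho^{N-2}\,TQ+\ep'q\,.
\end{align*}
Here $q(x,z)$ is a polynomial of degree at most $N-2$, and we choose in turn $\eta>0$ small, $\ep>0$ small, $q$, and $\ep'>0$ small. The identities in~(i) are clear. The zeros of $f_{N-1}(\xi,1)$ are those of $TP$, which are simple. We let $\om_1$ be the northern direction of any one of the walls. At the zeros of $P$, condition~(iii) holds because $a_{N-2}g_{N-2}$ is close to $-T^2Q^2<0$.

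\subsubsection*{Step 2: The curve $\Ga$}
With $W:=P^2+s^2Q^2$ and $\vp=bf-ag$, we have
\begin{equation}\label{E.phi}
\rho^{2-2N}\vp=W\,T\,(T+s^2\ka)-\ep's^2J\,,\qquad \ka:=\frac{\ka_0P+\ep Qg^\circ}W\,,\quad J:=\rho^{4-2N}qg\,.
\end{equation}
Since $W\geq s^2(P^2+Q^2)\geq c_1s^2(|P|+|Q|)$, we get $|s^2\ka|\leq C(1+|\xi|)^{M-1}$ uniformly in $\eta,\ep\leq1$. So there is $\xi_*$, independent of $\eta$ and $\ep$, such that for $|\xi|\geq\xi_*$ the first term in~\eqref{E.phi} is at least $\frac12WT^2\geq c_\eta s^2|\xi|^{2N-2}$. As $J=O(|\xi|^{2N-4})$, it follows that $\vp>0$ there for small $\ep'$.

On the rectangle $|\xi|\leq\xi_*$, $0\leq\theta\leq\pi$, we have $W\to1$ and $\ka\to\ka_0$ with all derivatives as $\eta\to0$. By the choice of $\Lambda$, the curve $T+s^2\ka_0=0$ is smooth. It meets the walls transversally at the nodes, and tangentially at their ends, where $\ka_0\neq0$. The set $\{T(T+s^2\ka_0)<0\}$ lies in the black squares and meets each of them in $\{|T|<|s^2\ka_0|\}$. This is a disk, since it projects onto an interval of the $\xi$ axis with intervals as fibers. These disks touch at the nodes, and those in the first and last rows have thin {\em legs}, one running to each end of each wall. The same description holds with $\ka$ in place of $\ka_0$, the nodes being slightly displaced.

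The term $-\ep's^2J$ joins the two disks at a node if $J>0$ there, and separates them if $J<0$. Notice that $\rho^{2-N}g=\ep T'(\xi_j)\nu_j$ does not vanish at the nodes or at the ends of the walls. On the $j$th wall, near its ends,
\[
\rho^{2-N}q=q_{N-2}(\xi_j,\pm1)+s\,q_{N-3}(\xi_j,\pm1)+O(s^2)\,.
\]
Choose $q_{N-2}$ and $q_{N-3}$ so that (iii) holds in the directions of the walls. By parity, $J$ is then negative at all the ends except two. Along the wall it behaves as a positive multiple of $s$ at the end $\om_1$, and as a negative multiple of $s$ at the end $-\om_1$.

The polynomials of degree less than $M$ in each variable take arbitrary values at $M$ points on each of $M$ lines $\{z=k\}$, and so also at the displaced nodes. Their degree is less than $N-3$. We can therefore complete $q$ so that $J$ has any prescribed signs at the nodes. We take $J>0$ at the edges of $\cZ$ that are kept, $J<0$ at those that are deleted, and opposite signs at the two nodes of each installed site. We also take $q(0)\neq0$. Then $\vp(0)\neq0$: for odd $M$ the origin is on a wall and $J(0)\neq0$, and for even $M$ the first term in~\eqref{E.phi} is nonzero there.

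Near an end of a wall, use $u:=T$ and $s$ as coordinates. The function $u^2+s^2\ka u-\ep's^2J/W$ is strictly convex in $u$. It attains its minimum at $u=O(s^2)$, with value
\[
-\ep's^2(J/W)|_{u=0}-s^4v(s,\ep')\,,
\]
where $v$ is smooth and $v(0,0)=\ka^2/4>0$. At the end $\om_1$ this is negative for all small $s>0$, so the leg persists. At any other end it is positive near $s=0$ and has exactly one zero, which is simple, in an interval $0<s<s_0$ independent of $\ep'$. So that leg is cut off smoothly. Hence zero is a regular value of $\vp$. Away from the installed sites, $\Ga$ is the boundary of a neighborhood of our marked graph, with one leg running to infinity.

\subsubsection*{Step 3: The curve $\cC$}
Let $w:=y/\rho$ and $E(\xi):=T\,(P+iQ)$. The common zeros of $\cS_0f$ and $\cS_0g$ are the zeros of $\cS_0(E+i\ep g^\circ)$, where $\cS_0$ now acts in the variables $(\xi,w)$. The leading forms of the real and imaginary parts are nonzero constant multiples of $\Imag(\xi+iw)^N/w$ and $\Imag(\xi+iw)^{N-1}/w$, which vanish together only at the origin. So the zeros have bounded $(\xi,w)$, uniformly in $\theta\in[0,\pi]$ and $\ep\leq1$.

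The zeros of $P+iQ$ lie in the open lower half-plane. By Lemma~\ref{L.HP}, $\cS_0E$ vanishes only at the points $(\xi_j,0)$. Near such a point, $\cS_0E=E-YE''/6+O(Y^2)$ with $Y:=w^2$, and
\begin{equation}\label{E.jac}
\Imag\frac{E''}{E'}(\xi_j)=2\Imag\frac{(P+iQ)'}{P+iQ}(\xi_j)<0\,.
\end{equation}
Thus $\cS_0E$ is a local diffeomorphism in $(\xi,Y)$. For small $\ep$ the perturbed equation has a unique solution nearby, and linearizing we find
\[
\xi=\xi_j+O(\ep)\,,\qquad Y=-\ep\,c_j\nu_j(\theta)+O(\ep^2)
\]
in the $C^1$ sense, where $c_j>0$ because $P(\xi_j)>0$. At the zeros of $\nu_j$ the solution is exactly $(\xi_j,0)$. Real points correspond to $Y\geq0$. Therefore $\cC$ is cut out transversally and consists of one thin circle for each installed site, with feet on the wall at $\theta'$ and~$\theta''$. By~\eqref{E.jac}, its upper arc is always oriented northward. Since $\nu_j>0$ at $\theta=0,\pi$, the forms $\cS_0f_{N-1}$ and $\cS_0g_{N-2}$ have no common zeros on $\SS^2$. By Lemma~\ref{L.HP} again, $\cS_0f_{N-1}$ has $N-1$ simple real zeros in $x$ for each $(y,z)\neq0$. This gives~(ii) for $\cS_0$.

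\subsubsection*{Step 4: The splice}
Take a narrow box around an installed site and its circle. The curve $\Ga$ meets its boundary in six points. In cyclic order they are $A,B_1,B_2,A',B_1',B_2'$, where $A$ and $A'$ are at the southern and northern ends of the wall, $B_1,B_2'$ are level with the southern node, and $B_2,B_1'$ are level with the northern one. One node joins black squares and the other separates them. So, for one of the two choices of signs, $\Ga$ consists of the arcs $AB_1$, $B_2B_2'$ and $B_1'A'$. The first contains the southern foot and the last contains the northern one. At both feet $\Ga$ runs in the same direction along the wall, because the black square is on the same side.

The splice therefore consists of the planar arc $B_2B_2'$ and two strands $AA'$ and $B_1B_1'$, one containing the upper arc of the circle and the other containing the lower arc. These strands are unknotted in the upper and lower halves of the box, so the tangle is a triple crossing. Whether $AA'$ is on top or at the bottom depends only on the coloring. The other choice of signs reflects the three arcs across the wall. It keeps the height of $AA'$ and exchanges those of the other two strands, which reverses the handedness. These are the two allowed markings. By Lemma~\ref{L.board}, we obtain~(iv) for $\cS_0$.

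\subsubsection*{Step 5: From $\cS_0$ to $\cS$}
Replace each of the four polynomials $p(x,z)$ by $p(x,tz)$, with $t>0$ small. This only stretches $\Ga$, preserves~(i) and~(iii), and makes the vectors $\om_j$ tend to $(0,0,1)$. Moreover $\cS[p(x,tz)]=(\cS_tp)(x,y,tz)$, and the coefficients of $\cS_tp$ tend to those of $\cS_0p$. The transversality established in Step~3, which includes the points at infinity, shows that (ii) persists. It also shows that, up to the stretching, $\cC$ undergoes a $C^1$-small deformation with fixed feet. The theorem follows.
\end{proof}

\section{Coulomb eigenfunctions with prescribed nodal set}\label{S.main}

We can now prove Theorem~\ref{T.main}. By Proposition~\ref{P.grid}, we may assume that $N\geq C\,m(L)$. Take $\tau,\ga_2,\ga_3$ from Lemma~\ref{L.profiles} and set
\[
\tau(\om):=\frac1N+\Big(\tau-\frac1N\Big)\om_z>0\,,
\]
so that $\{\si=\tau(\om)\}$ is an ellipse in $\Pi$. Take $f,g,a,b$ from Theorem~\ref{T.core}, with the $\om_j$ so close to $(0,0,1)$ that $\ga_2$ and $\ga_3$ are negative at each $\tau(\om_j)$. In particular, $\tau(-\om_j)<1/N<\tau(\om_j)$.

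A binary form of degree at least $N-2$ takes arbitrary values at $\om_1,\dots,\om_{N-1}$. Hence for $l=2,3$ there is a function
\[
Z_l=R_l(\si)\,a_{N-l}(\om)+\sum_{k<l}R_k(\si)\,h_{lk}(\om)\,,
\]
with $h_{lk}$ a real binary form of degree $N-k$, such that
\begin{equation}\label{E.Z}
Z_2(\om_j,\si)=a_{N-2}(\om_j)\,\ga_2(\si)\ \text{ for all }j\,,\qquad Z_3(\om_1,\si)=-a_{N-3}(\om_1)\,\ga_3(\si)\,.
\end{equation}
For small $\de>0$, define $G=G_1+iG_2$ and $H=H_1+iH_2$ by
\begin{align*}
G_1&:=\sum_{k\geq0}\de^kR_k\,\cS f_{N-1-k}\,, & H_1&:=\de^2Z_2+\de^3Z_3+\sum_{k\geq4}\de^kR_k\,a_{N-k}\,,\\
G_2&:=\sum_{k\geq0}\de^kR_{k+1}\,\cS g_{N-2-k}\,, & H_2&:=\sum_{k\geq0}\de^kR_{k+1}\,b_{N-1-k}-\Big(\tau-\frac1N\Big)zf_{N-1}\,.
\end{align*}
All the forms are evaluated at $\om$, and those in $H$ are extended harmonically off $\Pi$. By~\eqref{E.eig},
\[
\psi:=e^{-r}r^N(\om_yG+\al H)
\]
is an eigenfunction of energy $\la_n$. We shall apply Lemma~\ref{L.splice} to the pair $(r^{N-1}G,r^NH)$. So we must find the zero sets $\cC$ of $G$ and $\Ga$ of $\vp=H_2G_1-H_1G_2$, and check that there are no zeros at $\si=0$. We use two overlapping regions, $r\leq2K\de$ and $r\geq K\de$, where $K$ is large and is fixed before $\de$.

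\subsubsection*{The inner region}
Set $X=\de X'$ and $r':=|X'|\leq2K$. As $\de\to0$,
\[
r'^{N-1}(G_1+i\de G_2)\to\cS(f+ig)(X')\,,\qquad \de\,r'^{2N-1}\vp\to(bf-ag)(X')\,.
\]
The convergence is uniform, and it is $C^1$ away from the origin, where the limits do not vanish. So in this region $\Ga\cup\cC$ is a small deformation of a rescaled copy of the curves in Theorem~\ref{T.core}(iv).

\subsubsection*{The outer region}
Here $\mu:=\de(1+\si)\leq2/K$. In the following estimates the constants do not depend on $K$ or $\de$, and the same bounds hold after applying angular derivatives and $(1+\si)\pd_\si$. By~(i),
\begin{gather*}
G_1=\cS f_{N-1}+O(\mu^2)\,,\qquad G_2=\Big(\si-\frac1N\Big)\cS g_{N-2}+(1+\si)\,O(\mu)\,,\\
\vp=(\si-\tau(\om))\,G_1^2+(1+\si)\,O(\mu^2)\,.
\end{gather*}
By~(ii), the surface $\{G_1=0\}$ consists of $N-1$ disjoint, almost conical annuli. The curve $\cC$ is cut out transversally and consists of one circle $\cC_j$ on each annulus, at $\si=1/N+O(\de)$. This circle has a northern foot near the direction $\om_j$ and a southern one near $-\om_j$. Outside fixed narrow sectors around the directions $\pm\om_j$, the curve $\Ga$ is regular and $C^1$-close to the ellipse.

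Consider one such sector, and let $\tau_0$ be the value of $\tau(\om)$ on its axis. We use the coordinates $u:=G_1$ and $\si$, and take the sector to be $|u|\leq u_0$. On the curve $u=0$ we have $\om=\pm\om_j+O(\mu^2)$ and $\vp=-H_1G_2$. So~\eqref{E.Z} and~(iii) give
\begin{equation}\label{E.axis}
\vp|_{u=0}=c_0\,\de^k\ga(\si)\Big(\si-\frac1N\Big)+(1+\si)\,O(\mu^{k+1})\,,\qquad c_0>0\,.
\end{equation}
Here $k=2$ if $j\geq2$ and $k=3$ if $j=1$, while $\ga=\ga_k$ in the northern sectors and $\ga=\ga_k^*$ in the southern ones. For $j=1$ we have used that $Z_2$ vanishes at $\pm\om_1$, so that $\de^2Z_2=O(\mu^4)$ on this curve. We choose a small $h>0$, then $u_0$ much smaller than $h$, then $K$, and finally $\de$.

Where $|\si-\tau_0|\geq h$, the function $\vp/(\si-\tau_0)$ is uniformly convex in $u$ and positive at $u=\pm u_0$. Its $u$-derivative at $u=0$ is $O(\mu^2)$, so its minimum differs from its value at $u=0$ by $O(\mu^4)$. The minimum is therefore
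\[
c_0\,\de^k\chi(\si)+O(\mu^{k+1})\,,\qquad \chi(\si):=\frac{\ga(\si)\,(\si-1/N)}{\si-\tau_0}\,.
\]
For large $\si$ the first term has size $\mu^k$ and dominates. For bounded $\si$, the minimum divided by $c_0\de^k$ tends in $C^1$ to $\chi$, whose zeros in $[0,\infty)$ are simple. Hence $\Ga$ is regular in this part of the sector. It consists of two strands over each interval where $\chi<0$, which join each other near the zeros of $\chi$. Since $\chi(0)>0$, there are no zeros at $\si=0$.

In the box $|\si-\tau_0|\leq h$, write $\vp=A(u,\si)u^2+B(\si)u+D(\si)$. We have $|A|\leq2h$ and $\pd_\si A=1+O(\de^2)$, while $B$ and $B'$ are $O(\de^2)$. By~\eqref{E.axis}, $|D|\geq c_1\de^k$ and $D'=O(\de^k)$, with constants independent of $h$. As $k<4$, at any zero of $\vp$ we must have $\de^k\leq Chu^2$, and consequently $\pd_\si\vp\geq u^2/2>0$. So $\Ga$ is regular in the box, has no closed components there, and misses $u=0$. On the boundary of the box it has one point on each side $u=\pm u_0$, and two points, with opposite signs of $u$, on the one side $\si=\tau_0\pm h$ where $\chi<0$. Therefore the ellipse is cut open, and its two loose ends continue into the two strands.

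It remains to read off the sign of $\chi$ from Lemma~\ref{L.profiles}.
\begin{itemize}
\item In a southern sector, $\chi<0$ exactly on $(\tau_0,1/N)$. The ellipse grows a finger, which contains the southern foot of $\cC_j$.
\item In a northern sector with $j\geq2$, let $\si'<\si''$ be the zeros of $\ga_2$. Then $\chi<0$ exactly on $(1/N,\si')$ and $(\tau_0,\si'')$. The first interval gives a separate oval, which contains the northern foot of $\cC_j$. The second gives a finger of the ellipse.
\item In the sector of $\om_1$, let $\si'$ be the zero of $\ga_3$. Then $\chi<0$ exactly on $(1/N,\si')$ and $(\tau_0,\infty)$. Again there is an oval through the northern foot, and now two strands run from the ellipse to the inner region.
\end{itemize}
Thus the outer part of $\Ga$ consists of $N-1$ ovals and a single planar arc. This arc joins the two ends of the inner curve and passes through all the southern feet.

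\subsubsection*{The isotopy type}
Suppose that one of two closed curves through a foot bounds a disk that meets the remaining curves only at that foot, and transversally. Shrinking it along the disk, we see that splicing at that foot has the same effect, up to isotopy, as erasing the curve.

This applies first to the ovals, which bound disks in $\Pi$. Once they are erased, it applies to the circles $\cC_j$. Indeed, the part of the $j$th annulus that lies beyond $\cC_j$ meets $\Pi$ along two curves $u=0$. On them $\vp$ vanishes only at the feet, by~\eqref{E.axis} and because $\ga>0$ on $[0,1/N]$. These parts can be truncated and capped off by disjoint disks outside a large ball. After erasing the $\cC_j$ we are left with the inner splice, closed by a planar arc outside the inner region. By~(iv), this link is isotopic to~$L$.

Lemma~\ref{L.splice} now shows that, for small $\al>0$, the zeros of $\psi$ are nondegenerate and form a link isotopic to $L$. The isotopy extension theorem provides $\Phi$. Since $\psi(0)\neq0$ and $e^rr^{-N}\psi$ has no zeros at infinity, the conclusion persists under small perturbations in the eigenspace. Theorem~\ref{T.main} is proved.

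\begin{remark}
The logarithms come only from Proposition~\ref{P.grid}. The proof shows that a link that can be drawn on an $m\times m$ grid is the whole nodal set of an eigenfunction at every level $n\geq Cm$.
\end{remark}

\section{A lower bound for the energy level}\label{S.lower}

We conclude with the proof of Theorem~\ref{T.lower}, which is a standard count of semialgebraic chambers. We use three known results.
\begin{enumerate}
\item[(a)] A subset of $\RR^\ell$ defined by a formula with one block of $O(1)$ quantified variables and $O(1)$ polynomials of degree at most $d\geq2$ is a union of $d^{O(\ell)}$ sets, each given by $d^{O(1)}$ simultaneous sign conditions on polynomials of degree $d^{O(1)}$ (Renegar~\cite{Re}).
\item[(b)] A subset of $\RR^\ell$ given by $k$ simultaneous sign conditions on polynomials of degree at most $d\geq2$ has at most $(kd)^{O(\ell)}$ components (the Milnor--Thom bound, see~\cite{BPR}).
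\item[(c)] The number of knot types with crossing number $c$ grows at least exponentially in $c$ (Ernst and Sumners~\cite{ES}).
\end{enumerate}

Fix $n\geq2$. Let $U$ be the set of pairs $(\psi,\varrho)$, with $\psi$ an eigenfunction of energy $\la_n$ and $\varrho>0$, such that the zeros of $\psi$ in the ball $r\leq\varrho$ are nondegenerate and the nodal set is transverse to its boundary. This is an open subset of $\RR^\ell$, with $\ell=2n^2+1$. The function $e^r\psi$ is a polynomial in $(X,r)$ of degree less than $n$. So $U$ is defined by a formula as in~(a), with quantified variables $(X,r)$ and $d=O(n)$. By~(a) and~(b), it has at most $n^{O(n^2)}$ components. On each of them, the knot types of the closed nodal lines in the ball are constant, and by~(b) there are at most $n^{O(1)}$ such lines.

A nondegenerate closed nodal line of any eigenfunction survives small perturbations. The eigenfunctions of energy $\la_n$ have no common zero, so by Sard's theorem some small perturbation and some large radius give a point of $U$. Hence at most $e^{Cn^2\log n}$ knot types occur as nondegenerate nodal components at levels up to $n$. By~(c), these can include all the knots with crossing number $c$ only if $n^2\log n\geq c/C$, and Theorem~\ref{T.lower} follows.

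\begin{thebibliography}{99}

\bibitem{Ad} C. Adams, Triple crossing number of knots and links, J. Knot Theory Ramifications 22 (2013); arXiv:1207.7332.

\bibitem{BPR} S. Basu, R. Pollack, M.-F. Roy, {\em Algorithms in real algebraic geometry}, Springer, Berlin, 2006.

\bibitem{Be} M.V. Berry, Knotted zeros in the quantum states of hydrogen, Found. Phys. 31 (2001) 659--667.

\bibitem{BD} B. Bode, M.R. Dennis, Constructing a polynomial whose nodal set is any prescribed knot or link, arXiv:1612.06328.

\bibitem{DEPZ} Y. Diao, C. Ernst, A. Por, U. Ziegler, The ropelengths of knots are almost linear in terms of their crossing numbers, arXiv:0912.3282.

\bibitem{EHP1} A. Enciso, D. Hartley, D. Peralta-Salas, A problem of Berry and knotted zeros in the eigenfunctions of the harmonic oscillator, J. Eur. Math. Soc. 20 (2018) 301--314.

\bibitem{EHP2} A. Enciso, D. Hartley, D. Peralta-Salas, Dislocations of arbitrary topology in Coulomb eigenfunctions, Rev. Mat. Iberoam. 34 (2018) 1361--1371.

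\bibitem{EJN} A. Eremenko, D. Jakobson, N. Nadirashvili, On nodal sets and nodal domains on $S^2$ and $\RR^2$, Ann. Inst. Fourier 57 (2007) 2345--2360.

\bibitem{ES} C. Ernst, D.W. Sumners, The growth of the number of prime knots, Math. Proc. Cambridge Philos. Soc. 102 (1987) 303--315.

\bibitem{KL} L.H. Kauffman, S.J. Lomonaco, Quantum knots and knotted zeros, arXiv:1904.07229.

\bibitem{Lei} C.E. Leiserson, Area-efficient graph layouts (for VLSI), Proc. 21st IEEE Symposium on Foundations of Computer Science (1980) 270--281.

\bibitem{Le} H. Lewy, On the minimum number of domains in which the nodal lines of spherical harmonics divide the sphere, Comm. Partial Differential Equations 2 (1977) 1233--1244.

\bibitem{Mil} G.L. Miller, Finding small simple cycle separators for 2-connected planar graphs, J. Comput. System Sci. 32 (1986) 265--279.

\bibitem{NB} J.F. Nye, M.V. Berry, Dislocations in wave trains, Proc. Roy. Soc. London A 336 (1974) 165--190.

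\bibitem{Re} J. Renegar, On the computational complexity and geometry of the first-order theory of the reals, I--III, J. Symbolic Comput. 13 (1992) 255--352.

\bibitem{TD} A.J. Taylor, M.R. Dennis, Vortex knots in tangled quantum eigenfunctions, Nature Commun. 7 (2016) 12346.

\end{thebibliography}

\end{document}
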